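# The geodesic order on partitions to all orders: shellability and magnitude homology of submodular semilattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gabriel computed the Möbius function of the geodesic orders on set partitions. It inverts, to leading order in 1/N, the moment–cumulant relation for permutation-invariant random matrices. Each of its values is the Euler characteristic of the lowest piece of a graded chain complex, whose other pieces govern the higher orders in 1/N. We determine this whole complex up to chain homotopy over ℤ, for every finite join-semilattice with a strictly increasing submodular function. For partitions, every piece has free homology in a single degree, with explicit rank. For semimodular lattices, all geodesic intervals are shellable, and concentration of the homology is equivalent to Koszulness of certain Orlik–Solomon algebras.

## 1. Background and results

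### 1.1 Gabriel's theorem

Let $\Pi_m$ be the lattice of partitions of an $m$-set, ordered by refinement, with Möbius function $\mu$. Write $|p|$ for the number of blocks of $p$. The distance in the undirected Hasse graph is
$$d(p,p')=|p|+|p'|-2|p\vee p'|,$$
which is twice the distance used in [G]. In any metric space, a base point $b$ defines the *geodesic order*:
$$x\le_b y\iff d(b,x)+d(x,y)=d(b,y).$$

Gabriel's structure theorem [G, Result 4, Theorems 2.2–2.6] factors this order on $\Pi_m$, describes its covers and computes its Möbius function. His formula is equivalent to the following: for $p\le_b p'$,
$$\mu_b(p,p')=\begin{cases}\mu(p\wedge p',p)\,\mu(p\wedge p',p')&\text{if }|p|+|p'|=|p\vee p'|+|p\wedge p'|,\\ 0&\text{otherwise.}\end{cases}\tag{1}$$

The application is to the partition algebra, where $m=2k$ and $b=\mathrm{id}_k$. Moments and cumulants there satisfy
$$m_p=\sum_{p'}N^{-\mathrm{df}(p',p)}\kappa_{p'},\qquad \mathrm{df}(p',p)=\tfrac12\big(d(b,p')+d(p',p)-d(b,p)\big).\tag{2}$$
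This identity underlies the convergence and fluctuation theorems [G, Theorems 5.1 and 6.1]. Formula (1) inverts it at $N=\infty$.

### 1.2 The complex behind the formula

Let $X$ be a finite metric space. The *magnitude complex* $MC^X(x,y)$ of [HW, LS] is the free abelian group on tuples $(x_0,\dots,x_n)$ with $x_0=x$, $x_n=y$ and $x_{i-1}\ne x_i$. Such a tuple has *degree* $n$ and *length* $\ell=\sum d(x_{i-1},x_i)$. The differential is $\sum_{0<i<n}(-1)^i\partial_i$, where $\partial_i$ deletes $x_i$ if this preserves the length and is zero otherwise.

Write $MH_{n,\ell}(x,y)$ for the homology. A graph is *diagonal* if all these groups vanish for $n\neq\ell$.

Let $C(x,y)$ be the summand of least length, $\ell=d(x,y)$. If $x\le_b y$, its basis consists of the strict $\le_b$-chains from $x$ to $y$. For $x\neq y$ it is therefore the reduced chain complex of the open geodesic interval, shifted by two (compare [KY]). By Hall's theorem, its Euler characteristic is $\mu_b(x,y)$.

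More generally, put $Z=(q^{d(x,y)})_{x,y}$. Expanding $Z^{-1}=\sum_n(I-Z)^n$ gives
$$Z^{-1}(x,y)=\sum_{n,\ell}(-1)^n\operatorname{rank}MH_{n,\ell}(x,y)\,q^\ell .\tag{3}$$
For $q=N^{-1/2}$, the matrix in (2) is a diagonal conjugate of $Z$. So $MC$ governs the inversion of (2) to all orders, and (1) is the Euler characteristic of its lowest piece.

### 1.3 Previous results

For $\Pi_m$, the Euler characteristics (3) are known to all orders. Up to normalization they form the Weingarten function of the symmetric group,
$$\sum_{z\le p\wedge p'}\frac{\mu(z,p)\mu(z,p')}{N(N-1)\cdots(N-|z|+1)};$$
see [CN], and [BC] for the underlying factorization of the Gram matrix. I claim no novelty for this numerical identity.

The closest homological results are the following.

- Geodesic intervals between elements that are comparable in the lattice are ordinary lattice intervals. For semimodular lattices these are shellable [B1].
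- Kitajima [Ki] studies the magnitude homology of *directed* Hasse diagrams, including that of $\Pi_m$. It involves only ordinary intervals.
- Misawa, Nishimura, Saito and Tanaka [MNST] prove that weakly modular graphs are diagonal. This covers Hasse graphs of modular lattices, but not $\Pi_m$ for $m\ge4$.
- Koizumi [Ko] computes the magnitude homology of a different graph attached to a real arrangement, its tope graph.

To my knowledge, neither the topology of general geodesic intervals nor the magnitude homology of the undirected Hasse graph was known, even for $\Pi_m$.

### 1.4 New results

A *submodular semilattice* is a finite nonempty join-semilattice $L$ with a strictly increasing function $r:L\to\mathbb R$ such that
$$r(x\vee y)+r(z)\le r(x)+r(y)\qquad\text{whenever } z\le x,y. \tag{S}$$
It carries the classical metric (see [M])
$$d(x,y)=2r(x\vee y)-r(x)-r(y).$$
Examples include every join-closed set of partitions with $r(p)=m-|p|$, every semimodular lattice with its rank, and every intersection lattice of linear subspaces with $r=\operatorname{codim}$.

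For $z\in L$, let $U_z$ be the set of upper covers of $z$, with a fixed linear order. For $S\subseteq U_z$, let $\bar S$ be the join of $S\cup\{z\}$, and put $\rho(S)=r(\bar S)-r(z)$.

Let $R_z$ be the differential graded (dg) ring with basis the exterior monomials $\theta_S$, $S\subseteq U_z$. The element $\theta_S$ has degree $|S|$ and length $2\rho(S)$. For $S=\{a_1,\dots,a_s\}$, listed in order, set
$$\partial\theta_S=\sum_{i:\ \rho(S\setminus a_i)=\rho(S)}(-1)^{i-1}\theta_{S\setminus a_i},\qquad 
\theta_S\theta_{S'}=\begin{cases}\theta_S\wedge\theta_{S'}&\text{if }\rho(S\cup S')=\rho(S)+\rho(S'),\\0&\text{otherwise.}\end{cases}$$
This is Yuzvinsky's relative atomic complex; see [FY].

Let $B(R_z)$ be its reduced bar construction. A basis is given by the words $[\theta_{S_1}|\cdots|\theta_{S_i}]$, with $i\ge0$ and all $S_t$ nonempty. Such a word has degree $i+\sum|S_t|$ and length $2\sum\rho(S_t)$.

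**Theorem A.** *For every submodular semilattice $L$ and all $x,y\in L$, there is a length-preserving chain homotopy equivalence over $\mathbb Z$*
$$MC^L(x,y)\ \simeq\ \bigoplus_{z\le x,y}C(x,z)\otimes B(R_z)\otimes C(z,y).$$
*In particular, if $z=x\wedge y$ exists and $r(x\vee y)+r(z)=r(x)+r(y)$, then $C(x,y)\simeq C(x,z)\otimes C(z,y)$. Otherwise $C(x,y)$ is acyclic.*

The outer factors are the chain complexes of the ordinary intervals $[z,x]$ and $[z,y]$. Gabriel's formula (1) follows by taking $L=\Pi_m$, keeping only the least length, and passing to Euler characteristics.

For the next theorem, let $L$ be a nonempty upper set of a finite upper semimodular lattice, and let $r$ be the rank. Then $d$ is the distance in the Hasse graph of $L$, and $\rho$ is the rank function of a simple matroid on $U_z$. Let $OS_z$ be the integral Orlik–Solomon algebra of this matroid. In $\operatorname{Tor}_{i,j}$, the index $i$ is the homological degree and $j$ is the internal degree.

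**Theorem B.** *In this semimodular case the following hold.*

1. *For every $b$, every interval of $(L,\le_b)$ is EL-shellable. For $x<_b y$, the open interval is homotopy equivalent to a wedge of spheres of dimension $d(x,y)-2$. The number of spheres is $|\mu(z,x)\mu(z,y)|$ if $z=x\wedge y$ exists in $L$ and gives equality in* (S), *and is zero otherwise.*
2. *With $h_z=r(x)+r(y)-2r(z)$,*
$$MH_{n,\ell}(x,y)\cong\bigoplus_{z\le x,y}\ \bigoplus_{\substack{i+j=n-h_z\\ 2j=\ell-h_z}}\operatorname{Tor}^{OS_z}_{i,j}(\mathbb Z,\mathbb Z)^{\oplus|\mu(z,x)\mu(z,y)|}.$$
3. *The Hasse graph is diagonal if and only if every $OS_z$ is Koszul over every field.*

**Theorem C.** *Let $L$ be $\Pi_m$ or any nonempty upper set of it. Then $MH_{n,\ell}(p,p')=0$ for $n\ne\ell$. The group $MH_{\ell,\ell}(p,p')$ is free of rank $\beta_\ell(p,p')$, where*
$$\sum_\ell\beta_\ell(p,p')q^\ell=\sum_{z\in L,\ z\le p\wedge p'}\frac{|\mu(z,p)\mu(z,p')|\;q^{2|z|-|p|-|p'|}}{\prod_{i=1}^{|z|-1}(1-iq^2)} .$$

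The partitions with even blocks form an upper set, which is Gabriel's hyperoctahedral family $\mathcal H_k$. So for both the symmetric and the hyperoctahedral groups, every coefficient of the inverse of (2), at every order in $1/N$, is up to sign a single Betti number.

For example, take $p=12|34$ and $p'=13|24$ in $\Pi_4$, at distance 2. Formula (1) gives $0$. Theorem C gives the full series $q^4+6q^6+25q^8+\cdots$.

Section 6 gives two further consequences: a description of the loop space cohomology of subspace arrangement complements, and a finite graph whose magnitude homology has an irrational Poincaré series. Gabriel's families of permutations, pairings and partial pairings are not join-closed and are not treated here.

## 2. Preliminaries

All complexes below are nonnegatively graded complexes of free abelian groups, and all chain maps preserve length. Quasi-isomorphisms are therefore chain homotopy equivalences over $\mathbb Z$, and they are preserved by tensor products.

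**Lemma 1.** *Let $L$ be a submodular semilattice.*

- (a) *$d$ is a metric.*
- (b) *$d(x,y)\ge r(y)-r(x)$, with equality if and only if $x\le y$.*
- (c) *The retraction $\pi_z:L\to L_{\ge z}$, $x\mapsto x\vee z$, does not increase distances.*

*Proof.* Positivity of $d$ and part (b) follow from strict monotonicity. Apply (S) to $x\vee y$ and $y\vee w$, with lower bound $y$. This gives $r(x\vee w)+r(y)\le r(x\vee y)+r(y\vee w)$, which is the triangle inequality.

Similarly, (S) gives $r(x\vee y\vee z)-r(x\vee z)\le r(x\vee y)-r(x)$. Adding the same inequality with $x$ and $y$ exchanged gives (c). ∎

By (b), for $z\le y$ the basis of $C(z,y)$ consists of the chains $z=x_0<\dots<x_n=y$. The basis of $C(y,z)$ consists of their reversals.

By (c) and the functoriality of $MC$ [HW, LS], the map $\pi_z$ induces a chain map. It sends a tuple to its image if the length is unchanged, and to zero otherwise.

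We use the description of magnitude homology as a Tor functor, due to Asao and Ivanov [AI]; see also [IM]. The *distance algebra* $A$ of a finite metric space has basis $e_{uv}$, where $e_{uv}$ has length $d(u,v)$. The product is $e_{uv}e_{vw}=e_{uw}$ when $d(u,v)+d(v,w)=d(u,w)$, and all other products of basis elements vanish.

Put $e_v=e_{vv}$. Let $\mathbb Z_v$ be the left or right module $\mathbb Z$ on which $e_v$ acts as $1$ and the other basis elements act as $0$.

The normalized bar resolution of the left module $\mathbb Z_y$ has one summand $Ae_{v_0}$ in degree $n$ for each tuple $(v_0,\dots,v_n)$ ending at $y$. So for a graded right module $W$, the groups $\operatorname{Tor}^A(W,\mathbb Z_y)$ are computed by
$$\bigoplus_{(v_0,\dots,v_n=y)}We_{v_0}.\tag{4}$$
The differential sends $w\otimes(v_0,\dots,v_n)$ to
$$we_{v_0v_1}\otimes(v_1,\dots,v_n)+w\otimes\partial(v_0,\dots,v_n).$$
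For $W=\mathbb Z_x$, this complex is $MC(x,y)$.

## 3. A bimodule attached to a minimal element

In this section $z$ is a minimal element of $L$, not necessarily a least element. Put $R=R_z$, and let $A$ be the distance algebra of $L$. The following construction is modelled on the Taylor resolution of a monomial ideal.

**Lemma 2.** *There is a length-graded dg $(R,A)$-bimodule $T$ with the following properties.*

- (a) *As a right $A$-module, $T_s=\bigoplus_{S\subseteq U_z,\,|S|=s}e_{\bar S}A$. The generator indexed by $S$ has length $d(z,\bar S)$.*
- (b) *$Te_z\cong R$ as a left dg $R$-module.*
- (c) *$Te_y$ is contractible for $y\neq z$.*

*Proof.* Let $\Lambda$ be the exterior algebra on the $\theta_a$, $a\in U_z$, with the graded derivation $\delta$ given by $\delta\theta_a=1$. Let $\mathrm{Mat}$ be the ring of integer $L\times L$ matrices, with matrix units $e_{uv}$. Then $\Lambda\otimes\mathbb Z^L$ is a dg $(\Lambda,\mathrm{Mat})$-bimodule, with $(\theta_S\otimes u)e_{uv}=\theta_S\otimes v$.

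Assign lengths to the basis elements by $\ell(\theta_S)=2\rho(S)$, $\ell(e_{uv})=d(u,v)$ and
$$\ell(\theta_S\otimes y)=d(z,\bar S)+d(\bar S,y)=2r(\bar S\vee y)-r(z)-r(y).\tag{5}$$

The differentials do not increase length, because $r$ is increasing. Moreover, the length of a nonzero product of basis elements is at most the sum of their lengths. For multiplication by matrix units, this is the triangle inequality. For the left action of $\Lambda$, it is the instance
$$r(\bar S\vee\bar S'\vee y)+r(z)\le r(\bar S)+r(\bar S'\vee y)$$
of (S). The case $y=z$ gives it for the product in $\Lambda$.

We may therefore pass to associated graded objects, that is, discard all terms in which length drops. Then $\Lambda$ becomes $R$, which also shows that $R$ is a dg ring. The ring $\mathrm{Mat}$ becomes $A$, and $\Lambda\otimes\mathbb Z^L$ becomes a dg $(R,A)$-bimodule $T$.

For (a), identify $\theta_S\otimes y$ with $e_{\bar S y}$ in the summand indexed by $S$, and use (5). For (b), note that $\ell(\theta_S\otimes z)=\ell(\theta_S)$.

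For (c), minimality of $z$ gives $y\vee z>z$. Choose $a\in U_z$ with $a\le y\vee z$, and let $H$ be left exterior multiplication by $\theta_a$ on $\Lambda\otimes y$. Then $\delta H+H\delta=1$. Adding $a$ to $S$ does not change $\bar S\vee y$, so $H$ preserves length by (5). The length-preserving part of the identity is therefore $\partial H+H\partial=1$ on $Te_y$. ∎

We use $T$ twice.

**Lemma 3.** *$MC^L(z,z)\simeq B(R)$.*

*Proof.* Form the two-sided bar construction
$$P=B(\mathbb Z,R,T)=\bigoplus_{i\ge0}(sR^+)^{\otimes i}\otimes T.$$
Here $R^+$ is spanned by the $\theta_S$ with $S\ne\emptyset$, and $s$ raises degree by one. By Lemma 2(a), $P$ is a nonnegatively graded complex of projective right $A$-modules.

For $y\ne z$, the complex $Pe_y=B(\mathbb Z,R,Te_y)$ is acyclic. To see this, filter by $i$ and use Lemma 2(c); the filtration is finite in each degree. By Lemma 2(b), $Pe_z=B(\mathbb Z,R,R)$, whose homology is $\mathbb Z$ in degree and length zero. So $P$ is a projective resolution of $\mathbb Z_z$.

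By Lemma 2(a), $T\otimes_A\mathbb Z_z$ is a single copy of $\mathbb Z$, coming from $S=\emptyset$. The ideal $R^+$ acts on it by zero for degree reasons. Hence $P\otimes_A\mathbb Z_z=B(R)$.

Both $B(R)$ and $MC^L(z,z)$ thus represent the derived tensor product of $\mathbb Z_z$ with $\mathbb Z_z$ over $A$. ∎

Let $F(z,y)\subseteq MC^L(z,y)$ be the subcomplex spanned by tuples in which $z$ occurs only as the first entry. Let $F'(x,z)\subseteq MC^L(x,z)$ be spanned by tuples in which $z$ occurs only as the last entry. A tuple of least length has no repeated entries, so the least-length summands of these complexes are $C(z,y)$ and $C(x,z)$.

**Lemma 4.** *The projection $F(z,y)\to C(z,y)$ is a quasi-isomorphism, and $F(z,y)$ is acyclic if $z\not\le y$. The same holds for $F'(x,z)\to C(x,z)$, with $x$ in place of $y$.*

*Proof.* If $y=z$, both complexes are $\mathbb Z$. Suppose $y\ne z$. Put $e'=1-e_z$, $A'=e'Ae'$ and $W=e_zAe'$. Then $A'$ is the distance algebra of $L\setminus\{z\}$.

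Identify $e_{zv_0}\otimes(v_0,\dots,v_n)$ in (4) with $(z,v_0,\dots,v_n)$. This gives a length-preserving isomorphism
$$H_{n+1}F(z,y)\cong\operatorname{Tor}_n^{A'}(W,\mathbb Z_y).$$

By Lemma 2(c), the sequence
$$\cdots\to T_2e'\to T_1e'\to T_0e'=W\to0$$
is exact. For $S\neq\emptyset$ we have $\bar S>z$, so $e_{\bar S}Ae'=e_{\bar S}A'$ is projective over $A'$. The sequence is therefore a projective resolution of $W$.

After tensoring this resolution with $\mathbb Z_y$, only the generators with $\bar S=y$ survive. They all have length $d(z,y)$, and there are none unless $z\le y$. This proves both claims for $F$. Reversing tuples proves them for $F'$. ∎

## 4. Proof of Theorem A

For $v\in L$, put $K_v=MC^{L_{\ge v}}(v,v)$. Lemma 3, applied to $L_{\ge v}$, gives
$$K_v\simeq B(R_v).\tag{6}$$

Let $z$ be minimal and put $L'=L\setminus\{z\}$. If nonempty, $L'$ is again a submodular semilattice. The tuples avoiding $z$ span the subcomplex $MC^{L'}(x,y)$, which we read as zero if $z\in\{x,y\}$. Let
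$$Q_z(x,y)=MC^L(x,y)/MC^{L'}(x,y).$$

A basis of $Q_z(x,y)$ consists of the tuples containing $z$. Cut such a tuple at the first and last occurrences of $z$, say at positions $i\le j$. Call the length of $(x_i,\dots,x_j)$ its *middle length*.

**Lemma 5.** *Middle length filters $Q_z(x,y)$, with associated graded complex*
$$F'(x,z)\otimes MC^L(z,z)\otimes F(z,y).\tag{7}$$
*Consequently:*

- (a) *$Q_z(x,y)$ is acyclic unless $z\le x,y$.*
- (b) *$\pi_z:MC^L(z,z)\to K_z$ is a quasi-isomorphism.*

*Proof.* Cutting gives a bijection between the basis of $Q_z(x,y)$ and that of (7). A nonzero deletion at a position other than $i,j$ takes place inside one of the three pieces and preserves the length of each piece. These deletions give the tensor product differential, including its signs.

If $i=j$, deleting $x_i$ gives zero in the quotient. If $i<j$, deleting $x_i$ or $x_j$ replaces the middle piece by a proper consecutive subtuple, so the middle length strictly drops. This proves (7). The filtration is finite in each total length, so (a) follows from Lemma 4.

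For (b), remove the elements of $L\setminus L_{\ge z}$ one at a time, always choosing one that is minimal among those remaining. These elements form a lower set, so each chosen element $z'$ is minimal in the current semilattice. Also $z'\not\le z$, since $z$ is minimal.

By (a), applied to $z'$ with both endpoints equal to $z$, each removal induces a quasi-isomorphism on $MC(z,z)$. Hence the inclusion $K_z\to MC^L(z,z)$ is a quasi-isomorphism, and so is its left inverse $\pi_z$. ∎

We now construct the equivalence. Cutting at a point $v$ defines a map
$$MC(x,y)\to MC(x,v)\otimes MC(v,y),\qquad (x_0,\dots,x_n)\mapsto\sum_{i:\,x_i=v}(x_0,\dots,x_i)\otimes(x_i,\dots,x_n).$$
This is a chain map. Indeed, its composite with the differential, in either order, is the sum over a cut at $i$ and a length-preserving deletion at an interior position $j\ne i$, with sign $(-1)^j$.

For $v\le x,y$, cut twice at $v$, project the two outer factors to their least lengths, and apply $\pi_v$ to the middle factor. This gives a chain map
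$$\Phi_v:MC^L(x,y)\to C(x,v)\otimes K_v\otimes C(v,y).$$
Only the cuts at the first and last occurrences of $v$ can contribute, because a tuple of least length has no repeated entries.

**Proposition 6.** *The map*
$$\Phi=(\Phi_v)_v:\ MC^L(x,y)\to\bigoplus_{v\le x,y}C(x,v)\otimes K_v\otimes C(v,y)$$
*is a quasi-isomorphism.*

*Proof.* We use induction on $|L|$. The case $|L|=1$ is trivial. Choose a minimal element $z$.

For $v\neq z$, the summand indexed by $v$ involves only $L_{\ge v}=L'_{\ge v}$. The component $\Phi_z$, when present, vanishes on tuples avoiding $z$. So $\Phi$ maps $MC^{L'}(x,y)$ into the sum of the summands with $v\ne z$, and there it agrees with the map $\Phi$ for $L'$. This restriction is a quasi-isomorphism by induction. (If $z\in\{x,y\}$, both sides are zero.)

By the five lemma, it remains to check the induced map on quotients. If $z$ is not below both $x$ and $y$, the target quotient is zero, and $Q_z(x,y)$ is acyclic by Lemma 5(a).

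Otherwise the induced map is
$$\Phi_z:Q_z(x,y)\to C(x,z)\otimes K_z\otimes C(z,y).$$
It preserves middle length. On the associated graded complex (7), it is the tensor product of
$$F'(x,z)\to C(x,z),\qquad MC^L(z,z)\to K_z,\qquad F(z,y)\to C(z,y).$$
These are quasi-isomorphisms by Lemmas 4 and 5(b). Hence so is $\Phi_z$. ∎

Proposition 6 and (6) give the equivalence in Theorem A.

For the last assertion of the theorem, note that the length-zero part of $B(R_z)$ is $\mathbb Z$. The summand indexed by $z$ has lengths at least
$$r(x)+r(y)-2r(z)\ \ge\ d(x,y).$$
Equality holds exactly when it holds in (S). The join of all common lower bounds of $x$ and $y$ is their meet, and it also satisfies (S). By strict monotonicity, equality therefore forces $z=x\wedge y$. Taking the part of length $d(x,y)$ completes the proof. ∎

## 5. Proofs of Theorems B and C

Let $L$ be an upper set of a finite semimodular lattice. Hasse edges have $d=1$. A path that rises from $x$ to $x\vee y$ and then descends to $y$ stays in $L$ and has $d(x,y)$ edges. So $d$ is the graph distance.

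The function $\rho$ on subsets of $U_z$ is integral, monotone and submodular. It takes the values $0$, $1$, $2$ on sets of size $0$, $1$, $2$. It is thus the rank function of a simple matroid, as stated earlier.

### Proof of B(1)

Recall that an EL-labelling is a labelling of the covers such that each interval has exactly one weakly increasing maximal chain, and this chain is lexicographically first. The maximal chains of an interval $[x,y]$ of $\le_b$ are the shortest paths from $x$ to $y$.

We start from the Stanley–Björner labelling [B1]. List the join-irreducibles $j_1,\dots,j_t$ of the ambient lattice along a linear extension. For a cover $u\lessdot v$, put
$$\lambda(u,v)=\min\{i:u\vee j_i=v\}.$$
We need two properties of an ordinary interval $[u,v]$ with $u<v$.

(α) *There is a unique weakly increasing maximal chain. Its first label is strictly smaller than that of any other first step.*

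Let $i$ be least with $j_i\le v$ and $j_i\not\le u$. All join-irreducibles strictly below $j_i$ lie below $u$, and hence so does the unique lower cover of $j_i$. By semimodularity, $u\vee j_i$ covers $u$. Every maximal chain of $[u,v]$ uses the label $i$ exactly once and uses no smaller label. The only first step labelled $i$ is $u\lessdot u\vee j_i$. Now (α) follows by induction.

(β) *The last label of this chain is strictly larger than that of any other last step.*

Let the chain be $u=u_0\lessdot\dots\lessdot u_s=v$, with labels $i_1<\dots<i_s$. Let $u\le w\lessdot v$ with $w\ne u_{s-1}$. Since $u_{s-1}=u\vee j_{i_1}\vee\dots\vee j_{i_{s-1}}$ is not below $w$, some $j_{i_a}$ with $a<s$ is not below $w$. Hence $\lambda(w,v)\le i_a<i_s$.

Now, for each cover $u\lessdot v$, label the upward step $u\to v$ by $\lambda(u,v)$ and the downward step $v\to u$ by $2t+1-\lambda(u,v)$. Every upward label is smaller than every downward label.

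A weakly increasing shortest path from $x$ to $y$ must first rise and then descend. Its length forces the peak to be $x\vee y$. By (α), applied to $[x,x\vee y]$ and $[y,x\vee y]$, there is exactly one such path.

To see that it is lexicographically first, it suffices by induction to compare first steps.

- Suppose $x<x\vee y$. An upward step $x\to u$ begins a shortest path exactly when $u\le x\vee y$. So (α) shows that our path has the strictly smallest first label.
- Suppose $x=x\vee y$. By Lemma 1(b), the shortest paths are the maximal chains of $[y,x]$ read downward, and (β) applies.

We have an EL-labelling. By [B1], each open interval is shellable, and is homotopy equivalent to a wedge of spheres of top dimension. Their number follows by taking Euler characteristics in the last assertion of Theorem A. ∎

### Proof of B(2) and B(3)

With $\Lambda$ and $\delta$ as in Lemma 2,
$$OS_z=\Lambda/(\delta\theta_S:\ S\subseteq U_z\text{ dependent}).$$
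Give its generators degree 1 and length 2, and give it zero differential. The next lemma is the integral form of a known formality result [FY].

**Lemma 7.** *The map $\varphi:R_z\to OS_z$ sending $\theta_S$ to its class is a quasi-isomorphism of dg rings.*

*Proof.* For $a\in S$ we have $\theta_S=\theta_a\wedge\delta\theta_S$. So $\varphi$ kills dependent sets, and hence preserves length.

If $\rho(S\cup S')<\rho(S)+\rho(S')$, then $S$ and $S'$ intersect or have dependent union. So $\varphi$ is multiplicative.

If $S$ is independent, then $\partial\theta_S=0$. If $S$ is dependent, every term of $\delta\theta_S-\partial\theta_S$ has $\rho(S\setminus a)=\rho(S)-1<|S|-1$, and is thus dependent. So $\varphi\partial=0$. Since independent sets are cycles, $\varphi$ is surjective on homology.

The complex $R_z$ splits according to the flat $G$ spanned by $S$. For $G\ne\emptyset$, the summand is the augmented chain complex of the simplex on $G$ modulo its nonspanning faces, shifted by one. By the crosscut theorem and Folkman's theorem, its homology is free of rank $|\mu(\emptyset,G)|$, computed in the lattice of flats.

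The no-broken-circuit basis shows that $OS_z$ is free of rank $\sum_G|\mu(\emptyset,G)|$; see [B2] for these classical facts. A surjection between free abelian groups of the same finite rank is an isomorphism. ∎

Filtering by the number of letters in a word gives $B(R_z)\simeq B(OS_z)$. A word with $i$ letters and total internal degree $j$ in $B(OS_z)$ has degree $i+j$ and length $2j$. After a change of signs of the basis elements, $B(OS_z)$ is the ordinary bar complex computing $\operatorname{Tor}^{OS_z}_{i,j}(\mathbb Z,\mathbb Z)$.

For $z\le x$, part B(1) shows that $C(x,z)$ and $C(z,x)$ are both equivalent to $\mathbb Z^{|\mu(z,x)|}$, placed in degree and length $r(x)-r(z)$. Substituting in Theorem A proves B(2).

In B(2) we have $n-\ell=i-j$, and each Tor group of $OS_z$ occurs when $x=y=z$. So the graph is diagonal exactly when all these Tor groups vanish for $i\ne j$.

For fixed $j$, the bar complex is a finite complex of finitely generated free groups in degrees $i\le j$. By universal coefficients, its homology is concentrated in degree $j$ over $\mathbb Z$ if and only if this holds over every field. This proves B(3). ∎

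**Example.** Diagonality does not follow from shellability. The Orlik–Solomon algebra of the uniform matroid $U_{3,4}$ has a minimal cubic relation, so $\operatorname{Tor}_{2,3}\neq0$. Its lattice of flats therefore has $MH_{5,6}(\hat0,\hat0)\ne0$, although all its geodesic intervals are shellable.

### Proof of Theorem C

For $z\in L$ we have $L_{\ge z}\cong\Pi_{|z|}$. So $OS_z$ is the Orlik–Solomon algebra of the braid arrangement, with Hilbert series $\prod_{i=1}^{|z|-1}(1+it)$.

The Orlik–Solomon algebra of a supersolvable geometric lattice has a quadratic Gröbner basis, and is therefore Koszul over every field [BZ, SY]. Partition lattices are supersolvable, so the integral Tor groups are concentrated in $i=j$. These groups are free, being the top homology of complexes of free groups. Taking Euler characteristics of the bar complex gives
$$\sum_j\operatorname{rank}\operatorname{Tor}^{OS_z}_{j,j}(\mathbb Z,\mathbb Z)\,t^j=\prod_{i=1}^{|z|-1}(1-it)^{-1}.$$
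Now apply B(2), with $h_z=2|z|-|p|-|p'|$. ∎

Supersolvability passes to intervals. The same argument therefore shows that the Hasse graph of every supersolvable geometric lattice is diagonal.

## 6. Consequences

**Corollary 8 (cumulants to all orders).** *Let $L$ be $\Pi_{2k}$ or $\mathcal H_k$, and let $N\ge 2k$. For every element of the partition algebra supported on $L$, and every $p\in L$,*
$$\kappa_p=\sum_{p'\in L}(-1)^{|p|-|p'|}\,m_{p'}\sum_{g\ge0}\frac{\beta_{d(p,p')+2g}(p,p')}{N^{\mathrm{df}(p',p)+g}}.$$

*Proof.* Put $q=N^{-1/2}$. The matrix in (2), restricted to $L$, has entries $q^{-d(b,p)}Z(p,p')q^{d(b,p')}$. Its inverse has entries $q^{-d(b,p)}Z^{-1}(p,p')q^{d(b,p')}$.

Apply (3) and Theorem C. Every length that occurs has the parity of $|p|-|p'|$, which gives the sign. The series in Theorem C converges for $N>2k-1$. ∎

The terms with $g=\mathrm{df}(p',p)=0$ are Gabriel's inversion by (1).

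**Corollary 9 (loop spaces).** *Let $Y$ be the complement of finitely many linear subspaces of $\mathbb C^D$, each of complex codimension at least 2. Let $L$ be their intersection lattice, ordered by reverse inclusion, with $r=\operatorname{codim}$. Then*
$$H^s(\Omega Y;\mathbb Q)\cong\bigoplus_{\ell-n=s}MH_{n,\ell}(\hat0,\hat0)\otimes\mathbb Q.$$

*Proof.* We may assume that none of the given subspaces contains another, so that they are the atoms of $L$. By Yuzvinsky's theorem, in the form stated in [FY], the algebra $R_{\hat0}\otimes\mathbb Q$ is a rational model of $Y$ when $\theta_S$ is given cohomological degree $2\rho(S)-|S|$. It therefore receives a quasi-isomorphism from the minimal model of $Y$. This map preserves augmentations because the minimal model is connected.

The space $Y$ is simply connected, since the subspaces have real codimension at least 4. By the Eilenberg–Moore theorem, the bar construction computes $H^*(\Omega Y;\mathbb Q)$. A bar word has cohomological degree $\sum_t(2\rho(S_t)-|S_t|-1)=\ell-n$. Now apply Lemma 3. ∎

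The alternating series (3) is a rational function for every finite connected graph. The Poincaré series need not be.

**Corollary 10 (irrationality).** *There is a finite connected bipartite graph for which*
$$\sum_{x,y}\sum_{n,\ell}\operatorname{rank}MH_{n,\ell}(x,y)\,s^nq^\ell$$
*is not a rational function of $s$ and $q$.*

*Proof.* For a geometric lattice, put
$$P_z(u,v)=\sum_{i,j}\operatorname{rank}\operatorname{Tor}^{OS_z}_{i,j}(\mathbb Z,\mathbb Z)\,u^iv^j,\qquad f_z(t)=\sum_{x\ge z}|\mu(z,x)|\,t^{r(x)-r(z)}.$$
By B(2), the series of its Hasse graph is
$$\sum_z f_z(sq)^2\,P_z(s,sq^2).$$

Roos [R] constructed complex hyperplane arrangements for which the Yoneda algebra of the Orlik–Solomon algebra has an irrational Hilbert series. In the intersection lattice of such an arrangement, $P_{\hat0}$ is not rational.

Choose $z$ maximal with $P_z$ not rational, and take the Hasse graph of $L_{\ge z}$. The substitution $(u,v)=(s,sq^2)$ does not affect whether a series is rational, and $f_z$ is a nonzero polynomial. So exactly one term of the sum is not rational. ∎
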